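\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ind}{\mathbf{1}}

\title{A sharp criterion for convergence to equilibrium in the discrete coagulation-fragmentation equations with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the mass of a solution of the discrete coagulation-fragmentation equations with detailed balance selects its limit. For non-gelling coagulation rates of order $\max(i,j)^\lambda\varphi(\min(i,j))$ and weak fragmentation, this happens for all initial data if and only if $\sum_j 1/(j\varphi(j))=\infty$. Sufficiency needs neither additional moments nor an upper bound on fragmentation. When the series converges, generic subcritical solutions lose mass in infinite time, and every nonzero equilibrium lighter than the expected one occurs as a limit. This answers negatively a question of Ca\~nizo on the rates $i^\alpha j^\beta+i^\beta j^\alpha$. For bounded $\varphi$ we also obtain the optimal algebraic decay exponent of the relative energy, and exponential convergence for exponentially decaying data.
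\end{abstract}

\section{Introduction}

The concentrations $c_i(t)$ of clusters of $i$ units, which merge in pairs and split in two, obey the discrete coagulation-fragmentation (DCF) equations
\begin{equation}\label{eq:DCF}
 \dot c_i=\frac12\sum_{j=1}^{i-1}W_{i-j,j}-\sum_{j=1}^\infty W_{i,j},
 \qquad W_{i,j}:=a_{i,j}c_ic_j-b_{i,j}c_{i+j}.
\end{equation}
We write $\norm{c}:=\sum_i i|c_i|$ and call this the \emph{mass} when $c\ge0$. Under detailed balance there is one equilibrium for each finite mass up to a \emph{critical mass} $\rho_s\in(0,\infty]$. The expected behavior is the following selection principle:
\begin{itemize}
\item[(S)] A solution of mass $\rho$ converges weakly (that is, componentwise) to the equilibrium of mass $\min\{\rho,\rho_s\}$. If $\rho\le\rho_s$, it converges strongly (that is, in norm).
\end{itemize}

This was established for the Becker-D\"oring equations in \cite{BCP86,BC88}, and in \cite{CdC94,dC98,C05} when one partner in each reaction has bounded size. Strong fragmentation is treated in \cite{C92}, and Scholten \cite{S26} has recently weakened the hypotheses in the Becker-D\"oring case.

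For the full system with a phase transition, the best result we know is that of Ca\~nizo \cite{C07}. He proves (S) when $a_{i,j},b_{i,j}\le K(i^\lambda+j^\lambda)$ and $a_{i,1}\ge\kappa i^\lambda$ with $0\le\lambda<1$, for data with a finite moment of order at least $\max\{2-\lambda,1+\lambda\}$. He asks whether (S) holds for $a_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha$ with $\alpha,\beta>0$.

We consider rates bounded by a multiple of $i^\lambda\varphi(j)$ for $j\le i$, where $0\le\lambda\le1$ and $\varphi$ is nondecreasing. The precise hypotheses are in section \ref{sec:prelim}.

\begin{thm}\label{thm:main}
Assume hypotheses \ref{hyp:db}--\ref{hyp:coag}, and set
\[
 \Omega:=\sum_{j\ge1}\frac1{j\varphi(j)}.
\]
\begin{enumerate}
\item If $\Omega=\infty$, then {\rm(S)} holds for every solution.
\item If $\Omega<\infty$ and hypothesis \ref{hyp:weak} holds, then {\rm(S)} fails for every mass $\rho>0$. More precisely:
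\begin{enumerate}
\item The data of mass $\rho$ contain a subset, open and dense for the norm $\norm{\cdot}$, from which every solution converges weakly to an equilibrium of mass strictly less than $\rho$.
\item For each $0<\rho'<\min\{\rho,\rho_s\}$ there is a finitely supported datum of mass $\rho$ whose solution converges weakly to the equilibrium of mass $\rho'$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus, under hypotheses \ref{hyp:db}--\ref{hyp:weak}, (S) is equivalent to $\sum_j a_{j,1}/(j\,a_{j,j})=\infty$. The case $\varphi\equiv1$ already contains the main theorem of \cite{C07}. It removes the moment condition and the bounds on $b_{i,j}$, allows $\lambda=1$, and applies to all mass-conserving solutions rather than only to limits of truncated systems.

As an example, take $\sigma>0$, $0<\mu<1$ and
\begin{equation}\label{eq:example}
 a_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha,\qquad
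 b_{i,j}=a_{i,j}\exp\big(\sigma((i+j)^\mu-i^\mu-j^\mu)\big),
\end{equation}
with $\alpha\le\beta$, $0\le\beta\le1$ and $\alpha+\beta\le1$. Then \emph{{\rm(S)} holds if and only if $\alpha\le0$}, so the question in \cite{C07} has a negative answer. If instead $a_{i,j}=(i+j)^\lambda\log^p(1+\min\{i,j\})$ with $0\le\lambda<1$, then (S) holds if and only if $p\le1$.

A second problem raised in \cite{C07} is the optimal rate of convergence. The rate given there is logarithmic. Its refinement by Ca\~nizo, Einav and Lods \cite{CEL17} is, to our knowledge, still a power of $\log t$. Faster rates are known for the Becker-D\"oring equations \cite{JN03,CL13,MP16,CEL17}, as are uniform moment bounds \cite{CEL19}. For perturbations of the constant-rate continuous model, see \cite{BT26}.

\begin{thm}\label{thm:rate}
Assume hypotheses \ref{hyp:db}--\ref{hyp:coag} with $\varphi\equiv1$. Let $c$ be a solution of mass $\rho<\rho_s$, let $q$ be the equilibrium of mass $\rho$, and set $F:=\sum_i(c_i\log(c_i/q_i)-c_i+q_i)$. Then $\norm{c-q}\le C\sqrt F$, and:
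\begin{enumerate}
\item If $\lambda<1$ and $\sum_i i^kc_i(0)<\infty$ for some $k>1$, this moment is bounded uniformly in time and
\[
 F(t)\le C(1+t)^{-\frac{k-1}{1-\lambda}}.
\]
Under hypothesis \ref{hyp:weak} the exponent cannot be improved.
\item If $\lambda=1$, or if $\sum_i e^{\gamma i}c_i(0)<\infty$ for some $\gamma>0$, then $F(t)\le Ce^{-t/C}$.
\end{enumerate}
The constants may depend on the solution.
\end{thm}

The algebraic exponent is sharp for $F$. We do not claim that the half exponent it gives for $\norm{c-q}$ is sharp.

The criterion has a simple interpretation. In an undersaturated vapor, clusters of size $L$ evaporate in a time of order $L^{1-\lambda}$, while they merge with each other in a time of order $L^{1-\lambda}/\varphi(L)$. They therefore give back a mass of order $1/\varphi(L)$ each time their size doubles, and $\Omega$ is the total cost of reaching infinity. Such a competition between aggregation and evaporation was studied formally in \cite{KR}, for a constant kernel and without detailed balance.

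To prove that no mass is lost, we first bound the excess of large clusters by the free energy dissipation. The comparison with the equilibrium having the same monomer concentration comes from \cite{JN03,C07,CEL17}. We then test the equations against a slowly varying, moving cutoff. As in \cite{C07}, the conclusion comes from a divergent time integral.

To prove loss of mass we use the test function $\min\{i,L\}$, familiar from gelation \cite{EMP02}, along a sequence of stopping times. Related logarithmic thresholds for gelation appear in \cite{F25}. The rates come from a family of entropies in which powers or exponentials of $\log(c_i/q_i)$ replace the usual moment weights.

Section \ref{sec:prelim} contains the preliminaries. Sections \ref{sec:flux}--\ref{sec:loss} prove theorem \ref{thm:main}, and sections \ref{sec:energy}--\ref{sec:rate} prove theorem \ref{thm:rate}. The H-theorem is proved in an appendix, in the generality we need.

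\section{Preliminaries and known results}\label{sec:prelim}

\subsection{Definitions and hypotheses}

\begin{dfn}
A \emph{solution} is a sequence of nonnegative, locally absolutely continuous functions $c_i$ on $[0,\infty)$, with constant mass $\rho\in(0,\infty)$, such that for almost every $t$ the series in \eqref{eq:DCF} converge and \eqref{eq:DCF} holds.
\end{dfn}

The coefficients are nonnegative and symmetric. The first three hypotheses below are assumed throughout.

\begin{hyp}[Detailed balance]\label{hyp:db}
There are $Q_i>0$, with $Q_1=1$, such that $a_{i,j}Q_iQ_j=b_{i,j}Q_{i+j}$ and $Q_i^{1/i}\to1/z_s$ for some $0<z_s<\infty$.
\end{hyp}

The equilibria in question are $c^z_i:=Q_iz^i$, and $\rho_s:=\norm{c^{z_s}}$.

\begin{hyp}[Regularity of $Q_i$]\label{hyp:Q}
For each $0<z<z_s$ there is $C_z$ such that $Q_nz^n\le C_zQ_mz^m$ whenever $n\ge m$.
\end{hyp}

This holds if $Q_iz_s^i$ is decreasing, as assumed in \cite{C07}, and also if $Q_{i+1}/Q_i\to1/z_s$.

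\begin{hyp}[Size of coagulation]\label{hyp:coag}
There are $K,\kappa>0$, $0\le\lambda\le1$ and a nondecreasing $\varphi$ with $1\le\varphi(j)\le j^{1-\lambda}$ such that
\[
 a_{i,j}\le Ki^\lambda\varphi(j)\quad(j\le i),\qquad a_{i,1}\ge\kappa i^\lambda .
\]
\end{hyp}

\begin{hyp}[Matching lower bound and weak fragmentation]\label{hyp:weak}
\[
 a_{i,j}\ge\kappa i^\lambda\varphi(j)\quad(j\le i),\qquad
 \sum_{j\le n/2}j\,b_{j,n-j}\le Kn^\lambda\quad(n\ge2).
\]
\end{hyp}

For real $y\ge1$ we put $\varphi(y):=\varphi(\lfloor y\rfloor)$. The letter $C$ denotes positive constants which may change from line to line. The hypotheses imply
\begin{equation}\label{eq:basic}
 a_{i,j}\le K\max\{i,j\},\qquad b_{i,1}=a_{i,1}Q_i/Q_{i+1}\ge i^\lambda/C.
\end{equation}

In example \eqref{eq:example} we take $Q_i=e^{\sigma(i-i^\mu)}$, $\lambda=\beta$ and $\varphi(j)=j^{\max\{\alpha,0\}}$. Since $b_{i,j}\le a_{i,j}e^{-\sigma(2-2^\mu)j^\mu}$ for $j\le i$, hypothesis \ref{hyp:weak} holds when $\alpha\ge0$.

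\subsection{Existence of solutions and moments}

Ball and Carr \cite[Theorems 2.4 and 2.5]{BC90} proved that if $a_{i,j}\le K(i+j)$, every nonnegative datum of finite mass has a global mass-conserving solution. We do not assume uniqueness.

By \eqref{eq:basic}, any solution satisfies $\dot c_i\ge-C_ic_i$ for some constants $C_i$, and $\sum_jb_{i,j}c_{i+j}$ is locally integrable in time. Since $a_{i,1},b_{i,1}>0$, the gain terms make $c_1$, and then inductively every $c_i$, strictly positive for $t>0$. By Dini's theorem, the series $\sum_i ic_i(t)$ converges uniformly on compact time intervals.

For any numbers $\xi_i$, equation \eqref{eq:DCF} gives
\begin{equation}\label{eq:weak}
 \sum_{i\le N}\xi_i\dot c_i=\frac12\sum_{i+j\le N}(\xi_{i+j}-\xi_i-\xi_j)W_{i,j}-\sum_{i\le N<i+j}\xi_iW_{i,j}.
\end{equation}
Let $g_i$ be nondecreasing and eventually equal to a constant $g_\infty$. Apply \eqref{eq:weak} to the finitely supported sequence $i(g_i-g_\infty)$ and use conservation of mass. Fragmentation contributes a nonpositive term, so
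\begin{equation}\label{eq:g}
\begin{gathered}
 \frac d{dt}\sum_i ig_ic_i\le\sum_{j\le i}a_{i,j}c_ic_j\Delta_{i,j},\\
 \Delta_{i,j}:=i(g_{i+j}-g_i)+j(g_{i+j}-g_j)\ge0.
\end{gathered}
\end{equation}
If $g$ is locally Lipschitz in time, and the index beyond which it is constant is locally bounded, one adds $\sum_i i\dot g_ic_i$ to the right-hand side.

The following bounds are of a standard type.

\begin{lem}\label{lem:moments}
For $k>1$, the moment $M_k:=\sum_i i^kc_i$ satisfies $M_k(t)\le e^{C_k\rho t}M_k(0)$. If some exponential moment of $c(0)$ is finite, then for each $t$ some exponential moment of $c(t)$ is finite.
\end{lem}

\begin{proof}
Put $m_i:=\min\{i,N\}$. For $g_i=m_i^{k-1}$ and $j\le i$ we have $g_{i+j}\le(1+j/i)^{k-1}g_i$, hence $\Delta_{i,j}\le Cjg_i$. The first claim follows from \eqref{eq:basic}, \eqref{eq:g} and Gronwall's lemma on letting $N\to\infty$.

For $g_i=e^{\gamma(t)m_i}$ we use $g_{i+j}\le g_ig_j$, $g_i-1\le\gamma m_ig_i$, and $g_{i+j}=g_i$ for $i\ge N$. These give $\Delta_{i,j}\le2\gamma jm_ig_ig_j$. Thus $M:=\sum_i ig_ic_i$ satisfies
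\[
 \dot M\le(\dot\gamma+2K\gamma M)\sum_i im_ig_ic_i.
\]
Suppose $B:=\sum_i ie^{\gamma_0i}c_i(0)<\infty$, and take $\gamma(t)=\gamma_0e^{-4KBt}$. Then $M$ is nonincreasing as long as $M\le2B$. Hence $M(t)\le B$ for all $t$ and $N$.
\end{proof}

\subsection{Free energy and H-theorem}

We use the free energy and the part of its dissipation due to monomers:
\[
 V(c):=\sum_i c_i\Big(\log\frac{c_i}{Q_iz_s^i}-1\Big),\qquad
 D(c):=\sum_i\Big(\sqrt{a_{i,1}c_ic_1}-\sqrt{b_{i,1}c_{i+1}}\Big)^2.
\]
On sets of bounded mass, $V$ is bounded and continuous for componentwise convergence \cite{BCP86}. Indeed, $\log(Q_iz_s^i)=o(i)$, and the inequality
\begin{equation}\label{eq:xlogx}
 x\log(1/x)\le sx+e^{-s}\qquad(x>0,\ s\ge0),
\end{equation}
used with $s=\sqrt i$, makes the tails of the series uniformly small. Termwise differentiation shows that $z\mapsto V(c^z)$ is strictly decreasing for $0\le z\le z_s$, as long as $c^z$ has finite mass.

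\begin{thm}\label{thm:H}
Every solution satisfies
\[
 V(c(t))+\int_s^tD(c(\tau))\,d\tau\le V(c(s))\qquad(0\le s\le t).
\]
In particular, $\int_0^\infty D\,dt<\infty$.
\end{thm}

The proof is in section \ref{sec:H}.

\subsection{Weak convergence to an equilibrium}

The next argument is that of \cite{BCP86,CdC94}, adapted to the absence of bounds on $b_{i,j}$.

\begin{prp}\label{prp:weak}
Every solution converges weakly to some $c^z$, and $\rho_\infty:=\norm{c^z}\le\min\{\rho,\rho_s\}$. If $\rho_\infty=\rho$, the convergence is strong.
\end{prp}

\begin{proof}
Suppose $t_n\to\infty$ and $D(c(t_n))\to0$. Every weak limit point of $c(t_n)$ has $D=0$ and mass at most $\rho$, so it is some $c^z$ with $z\le z_s$. The identity $V(c^z)=\inf_tV(c(t))$ determines $z$ independently of the sequence. Hence $c(t_n)\to c^z$ weakly.

Now let $t_n\to\infty$ be arbitrary. As $D$ is integrable, there are $t_n^-\le t_n\le t_n^+$ with $t_n^+-t_n^-\to0$ and $D(c(t_n^\pm))\to0$. From $\dot c_i\ge-C_ic_i$ we get
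\[
 e^{-C_i(t_n-t_n^-)}c_i(t_n^-)\le c_i(t_n)\le e^{C_i(t_n^+-t_n)}c_i(t_n^+),
\]
so $c_i(t_n)\to c_i^z$. The last assertion is Scheff\'e's lemma.
\end{proof}

\section{Mass flux estimate}\label{sec:flux}

Fix $0<\bar z<z_s$, and choose $\delta>0$ such that $Q_i\bar z^i\le Ce^{-\delta i}$. For real $x,N\ge1$ define
\[
 \Gamma(x):=\int_1^x\frac{dy}{y\varphi(y)},\qquad
 g_i^N:=\min\big\{1,(\Gamma(i)-\Gamma(N))_+\big\}.
\]
Let $\Delta^N_{i,j}$ be the corresponding quantity in \eqref{eq:g}.

\begin{prp}\label{prp:flux}
If $c\ge0$ has mass $\rho$ and $c_1\le\bar z$, then
\[
 \sum_{j\le i}a_{i,j}c_ic_j\Delta^N_{i,j}\le C\big(D(c)+e^{-\delta N/2}\big),
\]
with $C$ depending only on the coefficients, $\rho$, $\bar z$ and $\delta$.
\end{prp}

The proof uses a Hardy inequality of the kind employed in \cite{JN03,CL13,CEL17}.

\begin{lem}\label{lem:hardy}
If $c\ge0$ and $c_1\le\bar z$, then $x_i:=\sqrt{c_i}-\sqrt{Q_ic_1^i}$ satisfies
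\[
 \sum_i i^\lambda x_i^2\le CD(c).
\]
\end{lem}

\begin{proof}
Set $d_i:=\sqrt{c_{i+1}}-\sqrt{c_1c_iQ_{i+1}/Q_i}$. Then $D=\sum_i b_{i,1}d_i^2\ge C^{-1}\sum_i i^\lambda d_i^2$. Since $x_1=0$ and $x_{i+1}=\sqrt{c_1Q_{i+1}/Q_i}\,x_i+d_i$,
\[
 x_n=\sum_{i<n}\Big(\frac{Q_nc_1^{n-i-1}}{Q_{i+1}}\Big)^{1/2}d_i.
\]
Use hypothesis \ref{hyp:Q} at some $z'\in(\bar z,z_s)$, together with $n\le i(n-i+1)$. With $\theta:=(\bar z/z')^{1/2}<1$, this gives
\[
 n^{\lambda/2}|x_n|\le C\sum_{i<n}(n-i+1)\theta^{n-i}\,i^{\lambda/2}|d_i|.
\]
Young's convolution inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of proposition \ref{prp:flux}]
Put $p_i:=2Q_i\bar z^i$ and $h_i:=(c_i-p_i)_+$. Then $h_i\le2x_i^2$, so
\begin{equation}\label{eq:h}
 \sum_i i^\lambda h_i\le CD.
\end{equation}
For $j\le i$, monotonicity of $\varphi$ gives
\[
 g^N_{i+j}-g^N_i\le\frac j{i\varphi(i)},\qquad
 g^N_{i+j}-g^N_j\le\min\Big\{1,\frac{\log(2i/j)}{\varphi(j)}\Big\}.
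\]
Hence $\Delta^N_{i,j}\le2j$ and $\varphi(j)\Delta^N_{i,j}\le j(1+\log(2i/j))$. It follows that
\begin{equation}\label{eq:two}
 a_{i,j}\Delta^N_{i,j}\le Cij^\lambda,\qquad
 a_{i,j}\Delta^N_{i,j}\le2Ki^\lambda j^2.
\end{equation}
For $\lambda<1$, the first bound holds because $(j/i)^{1-\lambda}(1+\log(2i/j))$ is bounded. For $\lambda=1$ it follows from $\Delta^N_{i,j}\le2j$.

Now use $c_ic_j\le c_ih_j+h_ip_j+p_ip_j$. By the first bound in \eqref{eq:two}, the terms $c_ih_j$ contribute at most $C\rho\sum_j j^\lambda h_j$. By the second, the terms $h_ip_j$ contribute at most $C\sum_i i^\lambda h_i$. The terms $p_ip_j$ contribute at most $Ce^{-\delta N/2}$, since $\Delta^N_{i,j}=0$ for $i+j\le N$. We conclude by \eqref{eq:h}.
\end{proof}

\section{Strong convergence to equilibrium}\label{sec:strong}

If the limit in proposition \ref{prp:weak} has $z=z_s$, then $\rho_\infty=\rho_s\le\rho$ and (S) holds. Part 1 of theorem \ref{thm:main} therefore follows from the next statement.

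\begin{prp}
If $\Omega=\infty$ and a solution converges weakly to $c^z$ with $z<z_s$, then $\rho_\infty=\rho$.
\end{prp}

\begin{proof}
Choose $\bar z\in(z,z_s)$, and keep the notation of section \ref{sec:flux}. By dominated convergence, $\sum_i i\min\{c_i(t),p_i\}\to\rho_\infty$. Given $\varepsilon>0$, take $s$ so large that
\[
 c_1(t)\le\bar z,\qquad \sum_i i\min\{c_i(t),p_i\}\le\rho_\infty+\varepsilon\qquad(t\ge s).
\]
For $R\ge1$ and $t\ge s$ set
\[
 N=N(t):=R+t-s,\qquad P(t):=\sum_i ig_i^{N(t)}c_i(t).
\]
Since $\Gamma(x)\to\infty$, the sequence $g^N$ is eventually $1$ and \eqref{eq:g} applies. Proposition \ref{prp:flux} gives, almost everywhere,
\begin{equation}\label{eq:P}
 \dot P\le C\big(D+e^{-\delta N/2}\big)-\Gamma'(N)\sum_{0<g_i^N<1}ic_i,
\end{equation}
with $C$ independent of $s$ and $R$.

Increase $s$ so that $C\int_s^\infty D\le\varepsilon/2$. Then choose $R$ so large that
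\[
 P(s)+C\int_R^\infty e^{-\delta y/2}\,dy\le\varepsilon/2.
\]
Dropping the last term of \eqref{eq:P}, we find $P(t)\le\varepsilon$ for all $t\ge s$.

We now use the term just dropped. The indices with $g_i^N=1$ carry mass at most $P$. Those with $g^N_i=0$, namely $i\le N$, carry mass at most $\rho_\infty+\varepsilon+N\sum_ih_i$. Thus
\[
 \sum_{0<g_i^N<1}ic_i\ge\rho-\rho_\infty-2\varepsilon-N\sum_ih_i.
\]
Since $N\Gamma'(N)\le1$, inequalities \eqref{eq:h} and \eqref{eq:P} imply
\[
 (\rho-\rho_\infty-2\varepsilon)\,\Gamma'(N)\le-\dot P+C\big(D+e^{-\delta N/2}\big).
\]
The integral of the right-hand side over $[s,t]$ is bounded above uniformly in $t$. The integral of $\Gamma'(N)$ tends to infinity. Hence $\rho-\rho_\infty\le2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Loss of mass below the critical value}\label{sec:loss}

In this section hypothesis \ref{hyp:weak} is in force. For $L\ge1$ put
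\[
 G_L:=\sum_i(i-L)_+c_i,\qquad N_L:=\sum_{i>L}c_i,\qquad Y_L:=\sum_{i>L}i^\lambda c_i.
\]
For integer $L$ put also
\[
 \nu_L:=\frac{4K}{\kappa L\varphi(L)},\qquad \omega_L:=\sum_{l\ge L}\nu_l.
\]

\begin{prp}\label{prp:loss}
If $\Omega<\infty$, every solution satisfies
\begin{equation}\label{eq:loss}
 \rho-\rho_\infty=\sup_{t\ge0,\ L\in\mathbb N}\big(G_L(t)-\omega_L\big).
\end{equation}
\end{prp}

The next two lemmas do not require $\Omega<\infty$.

\begin{lem}\label{lem:G}
For every real $L\ge1$,
\[
 \dot G_L\ge Y_L\Big(\frac\kappa2L\varphi(L)N_L-K\Big).
\]
\end{lem}

\begin{proof}
We have $\sum_{i,j}|W_{i,j}|\le K\rho^2+2K\rho$, so we may let $N\to\infty$ in \eqref{eq:weak} for bounded $\xi$. Since $G_L=\rho-\sum_i\min\{i,L\}c_i$, this gives $\dot G_L=\frac12\sum_{i,j}\Lambda_{i,j}W_{i,j}$, where
\[
 \Lambda_{i,j}:=\min\{i,L\}+\min\{j,L\}-\min\{i+j,L\}.
\]
This number lies between $0$ and $\min\{i,j,L\}$. It vanishes for $i+j\le L$ and equals $L$ for $i,j>L$. Fragmentation therefore contributes at least
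\[
 -\sum_{n>L}c_n\sum_{j\le n/2}jb_{j,n-j}\ge-KY_L.
\]
Coagulation contributes at least $\frac\kappa2L\varphi(L)\sum_{i,j>L}i^\lambda c_ic_j=\frac\kappa2L\varphi(L)Y_LN_L$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prp:loss}]
Fix $t$ and $L$, and put $m:=G_L(t)-\omega_L$. We first show that $\rho-\rho_\infty\ge m$, and may assume $m>0$.

For an integer $l$, lemma \ref{lem:G} gives $\dot G_l\ge KY_l\ge K\nu_l$ whenever $N_l\ge\nu_l$. Since $G_l\le\rho$, this situation cannot last forever. We can therefore define finite times
\[
 t_L:=t,\qquad t_{l+1}:=\min\{\tau\ge t_l:N_l(\tau)\le\nu_l\}\quad(l\ge L).
\]
The function $G_l$ is nondecreasing on $[t_l,t_{l+1}]$, and $G_{l+1}=G_l-N_l$. Hence
\[
 G_{l+1}(t_{l+1})\ge G_l(t_l)-\nu_l,
\]
and so $G_l(t_l)\ge m$ for all $l\ge L$.

The tails of the mass are uniformly small on compact time intervals, so $t_l\to\infty$. For $n\le l$ we have $\sum_{i\le n}ic_i(t_l)\le\rho-m$. Letting $l\to\infty$ and then $n\to\infty$ gives $\rho_\infty\le\rho-m$.

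Conversely, as $t\to\infty$,
\[
 G_L(t)\to\rho-\sum_i\min\{i,L\}c_i^z\ge\rho-\rho_\infty,
\]
while $\omega_L\to0$ as $L\to\infty$.
\end{proof}

We also need continuous dependence on the data, by the usual argument \cite{BC90,L02}.

\begin{lem}\label{lem:stab}
Two solutions $c,\tilde c$ with finite initial second moments satisfy
\[
 \frac d{dt}\norm{c-\tilde c}\le K(M_2+\tilde M_2)\norm{c-\tilde c}.
\]
\end{lem}

\begin{proof}
By lemma \ref{lem:moments}, $\sum_{i,j}(i+j)|W_{i,j}|$ is locally bounded in time for both solutions. Put $e:=c-\tilde c$ and $\xi_i:=i\operatorname{sign}e_i$. Letting $N\to\infty$ in \eqref{eq:weak} and using symmetry,
\[
 \frac d{dt}\norm e=\frac12\sum_{i,j}(\xi_{i+j}-\xi_i-\xi_j)\big(a_{i,j}e_i(c_j+\tilde c_j)-b_{i,j}e_{i+j}\big).
\]
Now $(\xi_{i+j}-\xi_i-\xi_j)e_i\le2j|e_i|$, $(\xi_{i+j}-\xi_i-\xi_j)e_{i+j}\ge0$ and $a_{i,j}\le Kij$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}, part 2]
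Let $m^{(n)}$ be the sequence of mass $1$ supported on the size $n$.

(a) The set of data of mass $\rho$ with $G_L>\omega_L$ for some $L$ is open, and $\rho_\infty<\rho$ on it by \eqref{eq:loss}. Given any datum $c^0$ of mass $\rho$ and $0<\varepsilon<1$, the datum $(1-\varepsilon)c^0+\varepsilon\rho\,m^{(n)}$ has $G_L\ge\varepsilon\rho(1-L/n)$. It belongs to the set if we choose first $L$ and then $n$ large. This proves density.

(b) The finitely supported data of mass $\rho$ form a convex set. By lemmas \ref{lem:moments} and \ref{lem:stab}, their solutions are unique, and each $c(t)$ varies continuously in norm along segments of data. On such a segment, \eqref{eq:loss} shows that $\rho_\infty$ is upper semicontinuous. The function $V(c^z)=\inf_tV(c(t))$ is upper semicontinuous too, and it is a continuous, strictly decreasing function of $\rho_\infty$. Hence $\rho_\infty$ is also lower semicontinuous. Its values on the convex set therefore form an interval.

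For the datum $\rho\,m^{(n)}$, formula \eqref{eq:loss} gives $\rho_\infty\le\rho L/n+\omega_L$ for every $L$. The interval thus has infimum $0$.

Next take $y$ with $\norm{c^y}<\min\{\rho,\rho_s\}$. Truncate $c^y$ to the sizes below $n$, and place the rest of the mass $\rho$ at size $n$. These data converge weakly to $c^y$, so their free energies tend to $V(c^y)$. Since $V$ decreases in time, the corresponding limits satisfy $\liminf_n\rho_\infty\ge\norm{c^y}$. The interval thus has supremum $\min\{\rho,\rho_s\}$.
\end{proof}

\begin{rem}
The failure of (S) does not need the stretched exponential in \eqref{eq:example}. Replace the fragmentation bound by $\sum_{j\le n/2}\min\{j,L\}b_{j,n-j}\le K_Ln^\lambda$ for all $n$ and $L$, and replace $K$ by $K_L$ in $\nu_L$. The proof of \eqref{eq:loss} is unchanged, provided $\sum_L\nu_L<\infty$.

For the rates $a_{i,j}$ of \eqref{eq:example} with $\alpha>0$, and $Q_i=i^{-r}$ with $r>2$, one can take $K_L=C\sum_j\min\{j,L\}j^{\alpha-r}$. Then $\sum_L\nu_L\le C\sum_jj^{1-r}<\infty$. In this family (S) therefore fails whenever $\rho_s<\infty$.
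\end{rem}

\section{Relative energy estimates}\label{sec:energy}

Here and in section \ref{sec:rate}, $\varphi\equiv1$ and $c$ is a solution of mass $\rho<\rho_s$. By theorem \ref{thm:main}, it converges strongly to some $q=c^z$ with $0<z<z_s$. Fix $\bar z\in(z,z_s)$ and $\delta$ as in section \ref{sec:flux}, and put
\[
 u_i:=c_i/q_i,\qquad \ell_i:=\log u_i,\qquad f(u):=u\log u-u+1.
\]
Then $q_i\le Ce^{-\delta i}$ and $\ell_i\le Ci$. Moreover,
\[
 F=\sum_iq_if(u_i)=V(c)-V(q)\to0.
\]
Choose $0<\eta<1/4$ with $ze^{4\eta}<z_s$, and $T_0>0$ such that $z/2\le c_1\le\bar z$ and $|\ell_1|\le\eta$ for $t\ge T_0$.

Call a continuous nondecreasing function $w:\mathbb R\to[1,\infty)$ a \emph{weight} if $w=1$ on $(-\infty,1]$ and
\[
 w(x+y)\le e^yw(x)\quad(y\ge0),\qquad w(x+y)\le e\,w(x)w(y)\quad(x,y\ge0).
\]
To a weight we associate
\[
 \Xi(x):=\int_0^xw(s)\,ds,\qquad \Phi(u):=\int_1^u\Xi(\log s)\,ds,
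\]
\[
 E:=\sum_iq_i\Phi(u_i),\qquad U:=\sum_{\ell_i\ge1/2}i^\lambda c_iw(\ell_i).
\]
Note that $\Phi\ge f$, with equality on $[0,e]$. In this section all constants are independent of $w$.

\begin{prp}\label{prp:E}
There are $\varepsilon_0,\kappa_0>0$ with the following property. For any weight, if $T\ge T_0$ and $E(T)\le\varepsilon_0$, then
\[
 (E+F)(t)+\kappa_0\int_s^t(U+D)\,d\tau\le(E+F)(s)\qquad(T\le s\le t).
\]
\end{prp}

We prepare the proof with two lemmas. Set
\[
 S:=\sum_{\ell_i\ge1/2}i^\lambda c_i,\qquad Z:=\sum_{\ell_i>1}c_i\ell_i.
\]

\begin{lem}\label{lem:SZ}
For $t\ge T_0$ we have $S\le CD$ and $F\le C(D+Z)$. For all $t$ we have $\norm{c-q}\le C\sqrt F$.
\end{lem}

\begin{proof}
With $x_i$ as in lemma \ref{lem:hardy}, equality of the masses of $c$ and $q$ gives
\[
 \norm{c^z}-\norm{c^{c_1}}=\sum_i ix_i^2+2\sum_i ix_i\sqrt{Q_ic_1^i}=\sum_i ix_i^2+O(\sqrt D).
\]
The left-hand side has the sign of $z-c_1$ and modulus at least $|z-c_1|$. Hence
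\begin{equation}\label{eq:c1}
 (c_1-z)_+\le C\sqrt D,\qquad |c_1-z|\le C\sqrt D+\sum_i ix_i^2.
\end{equation}
We also have
\begin{equation}\label{eq:lip}
 \Big|\sqrt{Q_ic_1^i}-\sqrt{q_i}\Big|\le Cie^{-\delta i/2}|c_1-z|.
\end{equation}
If $\ell_i\ge1/2$, it follows that
\[
 \sqrt{c_i}\le C(\sqrt{c_i}-\sqrt{q_i})\le C|x_i|+Cie^{-\delta i/2}(c_1-z)_+.
\]
Together with lemma \ref{lem:hardy} and \eqref{eq:c1}, this gives $S\le CD$.

Call $i$ \emph{light} if $\ell_i\le1+\delta i/2$. Then
\begin{equation}\label{eq:light}
 c_i\le Ce^{-\delta i/2}\ \text{ for light }i,\qquad i\le2\ell_i/\delta\ \text{ and }\ \ell_i>1\ \text{ otherwise}.
\end{equation}
If $i$ is light or $x_i<0$, then $|x_i|\le Ce^{-\delta i/4}$. These indices contribute at most $C\sqrt D$ to $\sum_i ix_i^2$. The remaining ones have $ix_i^2\le ic_i\le Cc_i\ell_i$. Since $Z\le C\rho$, \eqref{eq:c1} yields $(c_1-z)^2\le C(D+Z)$.

Now $f(u)\le C(\sqrt u-1)^2$ for $u\le e$, and $f(u)\le u\log u$ for $u>e$. Lemma \ref{lem:hardy} and \eqref{eq:lip} therefore give
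\[
 F\le C\sum_i(\sqrt{c_i}-\sqrt{q_i})^2+Z\le C(D+Z).
\]

Finally, $(\sqrt u-1)^2\le f(u)$ and $Z\le CF$. By \eqref{eq:light}, the light indices contribute at most $C\sqrt F$ to $\norm{c-q}$, and the others at most $CF$. As $F$ is bounded, the last claim follows.
\end{proof}

\begin{lem}\label{lem:Theta}
Let $\Theta(x,y,v):=(e^{x+y}-e^v)(\Xi(v)-\Xi(x)-\Xi(y))$.
\begin{enumerate}
\item If $y\le x$, then $\Theta\le C\,\ind_{\{x\ge1/2\}}\,e^xw(x)\Phi(e^y)$.
\item If $y\le\eta$ and $v\ge x+2\eta$, then $\Theta\le-e^vw(v)/C$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:Phi}
 \Phi(e^y)\le(e^y-1)\Xi(y)\le C\Phi(e^y)\qquad(y\ge0).
\end{equation}
The first inequality follows from $\Phi(e^y)=\int_0^y\Xi(s)e^s\,ds$. For $y\le1$, both sides of the second are of order $y^2$. For $y\ge1$, we have $w(y)\le e\,w(s)$ for $s\in[y-1,y]$, so $\Xi(y)\le(1+e)\Xi(y-\frac12)$. It then suffices to restrict the integral to $[y-\frac12,y]$.

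Let $y\le x$. If $x<1/2$, then $\Xi(x)+\Xi(y)=\Xi(x+y)$, so $\Theta\le0$. If $x\ge1/2$, the number $\Xi(x)+\Xi(y)$ lies between $\Xi(x)$ and $\Xi(x+y)$. This follows from convexity when $y\ge0$, and from $\Xi(y)=y$ and $w\ge1$ when $y<0$. Thus $\Theta>0$ forces $v$ to lie between $x$ and $x+y$, and in that case
\[
 \Theta\le|e^{x+y}-e^v|\,|\Xi(v)-\Xi(x)|.
\]
For $y\ge0$ this is at most $e^x(e^y-1)\,e\,w(x)\Xi(y)$, and we use \eqref{eq:Phi}. For $y<0$, put $s:=x-v\in[0,|y|]$. The bound is then at most
\[
 e^xw(x)(e^{-s}-e^y)s\le e^xw(x)\min\{1,y^2\}\le Ce^xw(x)f(e^y).
\]
This proves the first claim.

In the second case, $e^v-e^{x+y}\ge(1-e^{-\eta})e^v$, and
\[
 \Xi(v)-\Xi(x)-\Xi(y)\ge2\eta\,w(v-2\eta)-\eta\ge\eta e^{-2\eta}w(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition \ref{prp:E}]
It suffices to treat bounded weights. Indeed, $\min\{w,M\}$ is a weight for $M\ge1$, and we can let $M\to\infty$ by monotone convergence. For bounded $w$, the function $E$ is finite and continuous in time, and $U$ is bounded.

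\medskip\noindent\textbf{First step: evolution of $E$.}
Take $\xi_i=\Xi(\ell_i)$ in \eqref{eq:weak}. By detailed balance,
\[
 (\xi_{i+j}-\xi_i-\xi_j)W_{i,j}=a_{i,j}q_iq_j\,\Theta(\ell_i,\ell_j,\ell_{i+j}).
\]
Define
\[
 J:=\sum_{n\ge2,\ \ell_n\ge\ell_{n-1}+2\eta}n^\lambda c_nw(\ell_n),
\]
\[
 \mathcal R:=\sum_{\ell_j\le\ell_i,\ \ell_i\ge1/2}\max\{i,j\}^\lambda\,c_iw(\ell_i)\,q_j\Phi(u_j).
\]
Apply the second part of lemma \ref{lem:Theta} to the pairs $(n-1,1)$ with $n$ counted in $J$, noting that $a_{n-1,1}q_{n-1}q_1=b_{n-1,1}q_n\ge n^\lambda q_n/C$. Apply the first part, and symmetry, to all other pairs. The boundary term in \eqref{eq:weak} is removed by lemma \ref{lem:boundary} below. We obtain
\begin{equation}\label{eq:EJ}
 E(t)-E(s)\le\int_s^t(-J/C+C\mathcal R)\,d\tau\qquad(T_0\le s\le t).
\end{equation}

\medskip\noindent\textbf{Second step: estimate for $\mathcal R$.}
Choose $A\ge1$ such that $\ell_i\le A\delta i/4$ for all $i$. The terms with $j\le Ai$ contribute at most $AEU$. In the other terms, $\ell_j\le\ell_i\le\delta j/4$. Since $w(x)\le e^x$ for $x\ge0$, we have $\Phi(u)\le1+u^2$. For these $j$, therefore,
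\[
 q_j\Phi(u_j)\le\min\{E,Ce^{-\delta j/2}\}\le C\sqrt E\,e^{-\delta j/4}.
\]
Hence $\mathcal R\le C(E+\sqrt E)U$.

\medskip\noindent\textbf{Third step: estimate for $U$.}
Put $\zeta_n:=u_nw(\ell_n)\ind_{\{\ell_n\ge1/2\}}$, so that $\zeta_1=0$ and $U=\sum_n n^\lambda q_n\zeta_n$. If $1<\ell_n<\ell_{n-1}+2\eta$, then $\ell_{n-1}>1/2$ and $\zeta_n\le e^{4\eta}\zeta_{n-1}$. In all other cases, either $\ell_n\le1$, so that $w(\ell_n)=1$, or $n$ is counted in $J$. Thus
\[
 \zeta_n\le e^{4\eta}\zeta_{n-1}+r_n,\qquad r_n\ge0,\qquad \sum_n n^\lambda q_nr_n\le S+J.
\]
Hypothesis \ref{hyp:Q} and the choice of $\eta$ give some $\theta<1$ such that
\[
 n^\lambda q_ne^{4\eta(n-m)}\le C(n-m+1)\theta^{n-m}m^\lambda q_m\qquad(n\ge m).
\]
Iterating the recursion and summing, we get $U\le C(S+J)\le C(D+J)$, by lemma \ref{lem:SZ}.

\medskip\noindent\textbf{Fourth step: conclusion.}
Add the inequality $F(t)-F(s)\le-\int_s^tD$ to \eqref{eq:EJ}. For some $\kappa_0>0$,
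\[
 (E+F)(t)-(E+F)(s)\le-\int_s^t\big(2\kappa_0-C(E+\sqrt E)\big)(U+D)\,d\tau.
\]
Choose $\varepsilon_0$ so that $C(E+\sqrt E)\le\kappa_0$ whenever $E\le3\varepsilon_0$. We have $(E+F)(T)\le2\varepsilon_0$, and $E+F$ is nonincreasing as long as $E\le3\varepsilon_0$. By continuity, this condition holds for all $t\ge T$.
\end{proof}

\section{Rate of convergence to equilibrium}\label{sec:rate}

\begin{proof}[Proof of theorem \ref{thm:rate}]
The bound on $\norm{c-q}$ is in lemma \ref{lem:SZ}. If $\lambda=1$, then $Z\le CS$, and the same lemma gives $F\le CD$ for $t\ge T_0$. Exponential decay follows from theorem \ref{thm:H}.

Let $\lambda<1$, and fix $T\ge T_0$ with $F(T)<\varepsilon_0$. According to the assumption on the datum, take
\[
 w(x)=\big(1+\varepsilon(x-1)_+\big)^{k-1}\qquad\text{or}\qquad w(x)=e^{\varepsilon(x-1)_+}.
\]
Both are weights for small $\varepsilon>0$. Since $q_i\Phi(u_i)\le q_i+Cic_iw(Ci)$, lemma \ref{lem:moments} and dominated convergence show that $E(T)\to F(T)$ as $\varepsilon\to0$. Fix $\varepsilon$ with $E(T)\le\varepsilon_0$, so that proposition \ref{prp:E} applies. From now on constants may depend on $\varepsilon$.

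\medskip\noindent\textbf{Exponential moments.}
Here $\Xi(x)\le Cw(x)$ for $x\ge0$. By \eqref{eq:Phi}, $E\le F+CU$, and also $Z\le CU$. Lemma \ref{lem:SZ} then gives $E+F\le C(U+D)$. By proposition \ref{prp:E}, $E+F$ decays exponentially.

\medskip\noindent\textbf{Polynomial moments.}
By \eqref{eq:Phi} and proposition \ref{prp:E},
\[
 \sum_{\ell_i>1}c_i\ell_i^k\le CE\le C\qquad(t\ge T).
\]
With \eqref{eq:light} and lemma \ref{lem:moments}, this bounds $M_k$ uniformly in time.

Put $\theta:=(k-1)/(k-\lambda)$. H\"older's inequality, $\ell_i\le Ci$ and lemma \ref{lem:SZ} give
\[
 Z\le\Big(\sum_{\ell_i>1}c_i\ell_i^\lambda\Big)^\theta\Big(\sum_{\ell_i>1}c_i\ell_i^k\Big)^{1-\theta}\le CS^\theta\le CD^\theta.
\]
Hence $F\le C(D+D^\theta)$. Since $F$ is bounded, $D\ge F^{1/\theta}/C$. Theorem \ref{thm:H} now gives $F(t)\le C(1+t)^{-\theta/(1-\theta)}$, and $\theta/(1-\theta)=(k-1)/(1-\lambda)$.

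\medskip\noindent\textbf{Optimality.}
Assume hypothesis \ref{hyp:weak}. For $R\ge2$ set
\[
 L(t):=R-KR^\lambda t,\qquad 0\le t\le t_R:=\frac{R^{1-\lambda}}{2K},
\]
so that $R/2\le L(t)\le R$. By concavity,
\[
 Y_L\le L^\lambda N_L+L^{\lambda-1}G_L\le R^\lambda N_L+2R^{\lambda-1}G_L.
\]
Since $\partial_LG_L=-N_L$, lemma \ref{lem:G} gives
\[
 \frac d{dt}G_{L(t)}(t)\ge-KY_L+KR^\lambda N_L\ge-2KR^{\lambda-1}G_{L(t)}(t).
\]
Thus $G_{R/2}(t_R)\ge e^{-1}G_R(0)$. The inequality $f(u)\ge su-e^s$, used with $s=\delta i/2$ for $i>R/2$, then yields
\[
 F(t_R)\ge\frac\delta{2e}G_R(0)-Ce^{-\delta R/4}.
\]
Take $c_i(0)$ proportional to $i^{-k-1}\log^{-2}(1+i)$, with mass $\rho$. Its moment of order $k$ is finite, and $G_R(0)\ge R^{1-k}(\log R)^{-2}/C$. Hence, for all large $t$,
\[
 F(t)\ge\frac1C\,t^{-\frac{k-1}{1-\lambda}}(\log t)^{-2}.\qedhere
\]
\end{proof}

\section{Appendix: Proof of the H-theorem}\label{sec:H}

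As in \cite{CdC94,C07}, we differentiate a truncated free energy. To avoid assumptions on moments and on fragmentation, we average over the truncation size and use conservation of mass to control the fragmentation flux.

\begin{lem}\label{lem:boundary}
Let $\Xi$ be nondecreasing and Lipschitz with $\Xi(0)=0$. Let $0<z\le z_s$, and put $\xi_i:=\Xi(\log(c_i/c_i^z))$. Every solution satisfies, for $0<s<t$,
\[
 \liminf_{N\to\infty}\int_s^t\sum_{i\le N<i+j}(-\xi_iW_{i,j})\,d\tau\le0.
\]
\end{lem}

\begin{proof}
Since $|\log c_i^z|\le Ci$ and $c_i\le\rho$, we have $\xi_i\le Ci$. By \eqref{eq:xlogx} we also have $-c_i\xi_i\le Ci(c_i+e^{-i})$. The integral is therefore at most $C(A_N+B_N)$, where
\[
 A_N:=\int_s^t\sum_{i\le N<i+j}ia_{i,j}(c_i+e^{-i})c_j\,d\tau,\qquad
 B_N:=\int_s^t\sum_{i\le N<i+j}ib_{i,j}c_{i+j}\,d\tau.
\]
Identity \eqref{eq:weak} for the test sequence $i$, together with conservation of mass, gives
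\[
 B_N\le A_N+\sum_{i\le N}i\big(c_i(t)-c_i(s)\big)=A_N+o(1).
\]
It remains to show that $\liminf A_N=0$.

The proportion of integers $N\in(M,2M]$ with $i\le N<i+j$ is at most $\min\{1,j/M\}$. It is zero unless $i\le2M$ and $i+j>M$. For $i\le2M$, \eqref{eq:basic} gives $a_{i,j}\min\{1,j/M\}\le2Kj$. Thus
\[
 \frac1M\sum_{M<N\le2M}A_N\le2K\int_s^t\sum_{i+j>M}i(c_i+e^{-i})\,jc_j\,d\tau,
\]
which tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:H}]
Let $s>0$ and take $\xi_i=\log(c_i/c_i^{z_s})$ in \eqref{eq:weak}. The left-hand side is the derivative of the $N$-th partial sum of $V$. Detailed balance and the inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ give
\[
 (\xi_{i+j}-\xi_i-\xi_j)W_{i,j}\le-4\Big(\sqrt{a_{i,j}c_ic_j}-\sqrt{b_{i,j}c_{i+j}}\Big)^2.
\]
Keep only the terms with $j=1$, integrate over $[s,t]$, and let $N\to\infty$ along a sequence provided by lemma \ref{lem:boundary}. Monotone convergence gives the claim. The case $s=0$ follows by continuity of $V(c(\cdot))$.
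\end{proof}

\end{document}
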